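\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\declaretheorem{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}
\title{Primitive Groups Synchronize Maps of Rank $n-5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group $G$ on a set of $n$ points synchronizes a map $f$ of that
set if some product of $f$ and elements of $G$ is constant. Primitive groups are
known to synchronize the maps of rank $n-1$ (Rystsov), $n-2$ (Ara\'ujo and
Cameron), and $n-3$ and $n-4$ (Ara\'ujo, Bentz, Cameron, Royle and Schaefer),
while the corresponding statement for $n-6$ is false.

We settle the remaining case: a primitive group synchronizes every
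non-permutation of rank at least $n-5$. The proof is a short argument in linear
algebra which covers all five ranks at once. We also show that a primitive group
synchronizes every non-permutation with at most two non-singleton kernel
classes, whatever their sizes; this too is best possible. Finally, for any
fixed $d$, we show that a primitive group which fails to synchronize a map of
rank $n-d<n$ has point stabilizers of bounded order, and that only finitely many
such groups are affine.
\end{abstract}

\section{Introduction}

A finite automaton is synchronizing if some word sends all of its states to a
single state. The \v Cern\'y conjecture on the length of such a word has led to
a close study of automata in which some of the letters act as permutations, and
so to a question about permutation groups: which maps, when added to a given
group, generate a constant? We refer to \cite{acs} for a survey.

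Let $G$ be a permutation group on a set $\Omega$ of finite size $n$, and let
$f:\Omega\to\Omega$; maps are written on the right. The group
\emph{synchronizes} $f$ if there is a constant map in the semigroup
$\langle G,f\rangle$. The \emph{rank} of $f$ is the size of its image. The
\emph{kernel classes} of $f$ are the non-empty inverse images of points, and the
list of their sizes is the \emph{kernel type}. A \emph{non-trivial subdegree} of
a transitive group $G$ is the length of an orbit of a point stabilizer $G_x$ on
$\Omega\setminus\{x\}$.

Rystsov~\cite{rystsov} showed that primitive groups synchronize all maps of rank
$n-1$. Ara\'ujo and Cameron~\cite{ac} extended this to rank $n-2$, and to kernel
type $(p,1,\ldots,1)$. Spiga and Verret~\cite{sv} dealt with kernel type
$(p,2,1,\ldots,1)$. The strongest results that we know in these two directions
are due to Ara\'ujo, Bentz, Cameron, Royle and Schaefer~\cite{abcrs}, and were
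obtained by a detailed analysis of graphs.

\begin{theorem}[\cite{abcrs}]\label{known}
A primitive group of degree $n$ synchronizes every non-permutation of rank at
least $n-4$, and every map of kernel type $(p,2,1,\ldots,1)$ or
$(p,3,1,\ldots,1)$.
\end{theorem}

The purpose of this paper is to bring both halves of this theorem to their
optimal form. Our proofs do not depend on it. We begin with kernel types.

\begin{restatable}{theorem}{kernelthm}\label{kernel}
A primitive group synchronizes every map of kernel type
$(p_1,\ldots,p_s,1,\ldots,1)$ with $p_1>1$ and $p_1\ge p_2p_3\cdots p_s$. In
particular, it synchronizes every non-permutation with at most two
non-singleton kernel classes.
\end{restatable}

It was shown in \cite{abcrs} that a map is synchronized if one of its kernel
classes is sufficiently large compared with the others. The bound in
Theorem~\ref{kernel} is small enough to cover $(p,q,1,\ldots,1)$ for all $p$
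and~$q$.

Our main result concerns maps of large rank.

\begin{restatable}{theorem}{mainthm}\label{main}
A primitive group of degree $n$ synchronizes every non-permutation of rank at
least $n-5$.
\end{restatable}

A standard example (see \cite{neumann,ac}) shows that both theorems are best
possible. The primitive group $S_3\wr S_2$ on $\{1,2,3\}^2$ preserves the graph
in which two points are joined when they differ in both coordinates. The map
$(i,j)\mapsto(i,i)$ takes edges to edges, so it is not synchronized. It has rank
$3=n-6$ and kernel type $(3,3,3)$.

For large degrees much more is expected: it has been conjectured that a
primitive group synchronizes every non-permutation of rank greater than $n/2$.
For groups of permutation rank $3$ this follows from Roberson's theorem
\cite{roberson} on endomorphisms of strongly regular graphs. We do not settle the
conjecture. Our last theorem does, however, replace the constant $5$ by a
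quantity which grows with the subdegrees of the group.

\begin{restatable}{theorem}{growththm}\label{growth}
Let $G$ be a primitive group of degree $n$ which fails to synchronize a map $f$
of rank $n-d$, where $d\ge1$. Then
\begin{enumerate}
\item[(a)] $G$ has a non-trivial subdegree smaller than $3(d-1)$;
\item[(b)] every element of $\langle G,f\rangle$ has rank at least
$n/(10^{10}d^6)$.
\end{enumerate}
\end{restatable}

Thus, if $m$ is the least non-trivial subdegree of a primitive group, then the
group synchronizes every non-permutation of rank at least $n-1-m/3$.

\begin{cor}\label{bounded}
Under the hypotheses of Theorem~\ref{growth}, the order of a point stabilizer in
$G$ is bounded by a function of $d$. If $G$ is affine (in particular, if $G$ is
soluble), then $n\le(10^{10}d^6)^{3d}$.
\end{cor}

Only the first assertion of this corollary depends on the classification of
finite simple groups.

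Section~\ref{tools} introduces the two families of sets and the space of
functions on which our arguments rest. Theorems~\ref{kernel}, \ref{main} and
\ref{growth} are proved in Sections~\ref{skernel}, \ref{smain} and
\ref{sgrowth}, respectively. Section~\ref{sproblems} lists what remains open.

\section{Transformation semigroups, sections and cells}\label{tools}

Until the end of Section~\ref{sgrowth}, $G$ is a primitive group on $\Omega$ and
$f$ is a map of rank $n-d<n$ which $G$ does not synchronize. We put
$S=\langle G,f\rangle$ and let $r$ be the least rank of an element of $S$, so
that $1<r<n$.

By primitivity, a non-null $G$-invariant graph on $\Omega$ is connected. Such a
graph cannot be bipartite, since $n>2$ and its bipartition would be
$G$-invariant.

We call the image of an element of $S$ of rank $r$ a \emph{section}, and a
kernel class of such an element a \emph{cell}. The group $G$ permutes the
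sections, and it permutes the cells. Parts (a)--(c) of the next lemma are
standard (see Neumann~\cite{neumann}). Part (e) is a form of the lemma in
\cite{ac} that a vertex-primitive graph with chromatic number $r$ does not
contain $K_{r+1}$ minus an edge.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[(a)] Each element of $S$ maps each section bijectively onto a section.
\item[(b)] A section and a cell have exactly one point in common.
\item[(c)] All points lie in the same number $c>0$ of sections, and all cells
have size $n/r$.
\item[(d)] If $x\ne y$, then some section contains $x$ but not $y$, and some cell
contains $x$ but not $y$.
\item[(e)] Two distinct sections have at most $r-2$ points in common.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $e\in S$ has rank $r$ and $s\in S$, then $es$ has rank $r$, by the
minimality of $r$.

(b) An element of rank $r$ has $r$ kernel classes, and by (a) the $r$ points of a
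section lie in different classes.

(c) The first statement follows from transitivity, and shows that there are
$nc/r$ sections. By (b), the number of sections is also $|Z|c$ for any cell~$Z$.

(d) Lying in exactly the same sections is a $G$-invariant equivalence relation.
It is not universal, because a section is a non-empty proper subset of $\Omega$;
so it is equality. Hence the sections through $x$ and the sections through $y$
form two different sets of the same size, and neither set contains the other.
The argument for cells is the same.

(e) Suppose that $C$ and $C'$ are sections with $C\setminus C'=\{x\}$ and
$C'\setminus C=\{y\}$. A cell containing $x$ but not $y$ meets $C$ only in $x$, so
it misses $C'$. This contradicts (b).
\end{proof}

Let $U$ be the vector space of all functions $u:\Omega\to\mathbb{R}$ for which
$\sum_{x\in C}u(x)$ takes the same value on every section $C$, and let $U_0$ be
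the subspace on which this value is $0$. (Spaces of functions of this kind have
been used in the study of synchronization by Kari~\cite{kari} and by Arnold and
Steinberg~\cite{as}, among others.) Three properties follow from
Lemma~\ref{basic}.
\begin{itemize}
\item The characteristic function of a cell belongs to $U$.
\item If $s\in S$ and $u\in U$, then the function $su$ defined by
$(su)(x)=u(xs)$ belongs to $U$.
\item If $u\in U_0$, then $\sum_{x\in\Omega}u(x)=0$, as we see by adding over all
sections.
\end{itemize}
The \emph{support} of a function is the set of points where it is non-zero.

\begin{lemma}\label{four}
The support of a non-zero function $u\in U_0$ has at least four points. If it has
exactly four, then the values of $u$ on it are
$\lambda,\lambda,-\lambda,-\lambda$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
The values of $u$ add up to zero, so both signs occur. Suppose that $u$ is
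positive at only one point $x$, and choose $y$ with $u(y)<0$. Then $u$ has
negative sum on any section containing $y$ but not $x$, and such a section exists
by Lemma~\ref{basic}(d). This is impossible, so $u$ is positive at two or more
points. Similarly it is negative at two or more points.

Now let the support be $\{x,x',y,y'\}$, with $u$ positive at $x,x'$ and negative
at $y,y'$. The sum over a section containing $x$ but not $y'$ is zero, so
$u(x)\le|u(y)|$. The sum over a section containing $y$ but not $x'$ is zero, so
$|u(y)|\le u(x)$. Thus $u(x)=|u(y)|$. The labelling within each pair was
arbitrary, and the result follows.
\end{proof}

\section{Maps with a large kernel class}\label{skernel}

Our first theorem is proved by counting sections.

\kernelthm*

\begin{proof}
Suppose that our map $f$ has such a kernel type. Let $A_1,\ldots,A_s$ be the
kernel classes of sizes $p_1,\ldots,p_s$, let $A_if=\{y_i\}$, and put
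$Q=p_2\cdots p_s$ (so $Q=1$ if $s=1$).

A section has at most one point in $A_1$, so exactly $p_1c$ sections meet $A_1$.
The map $f$ takes each of them to one of the $c$ sections containing $y_1$.

Fix a section $C'$ containing $y_1$. A section $C$ with $Cf=C'$ consists of one
point from the inverse image of each point of $C'$. By Lemma~\ref{basic}(e), $C$
is determined by its $r-1$ points outside $A_1$. So the number of possibilities
for $C$ is at most
\[
\prod_{i\ge2,\ y_i\in C'}p_i\ \le\ Q .
\]
It follows that $p_1c\le Qc$. Since $p_1\ge Q$, we have $Q=p_1>1$, and the
displayed inequality is an equality for every $C'$. Choose $i\ge2$ with $p_i>1$.
Then every section containing $y_1$ contains $y_i$, contrary to
Lemma~\ref{basic}(d).

If there are at most two non-singleton kernel classes, we take $p_1$ to be the
size of a largest one.
\end{proof}

\section{Primitive groups and maps of rank at least $n-5$}\label{smain}

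We now come to the main theorem.

\mainthm*

Throughout this section we assume, for a contradiction, that $d\le5$. We first
show that $f$ acts on $U$ with a one-dimensional null space. This determines the
kernel type of $f$ and ties the kernel classes to one another. We then compare
the images of these classes under $G$ with a function in the null space.

\subsection{The null space}

Let $M=\Omega\setminus\Omega f$, so that $|M|=d$, and let
\[
L=\{u\in U: fu=0\}.
\]
Thus $L$ consists of the functions in $U$ whose support lies in $M$. Since
$\Omega f$ contains a section, we have $L\subseteq U_0$.

\begin{lemma}\label{nullity}
The space $L$ has dimension $1$.
\end{lemma}

\begin{proof}
Choose distinct points $x,y$ with $xf=yf$. Every function in $fU$ takes equal
values at $x$ and $y$, whereas the characteristic function of a cell containing
$x$ but not $y$ does not. So the linear map $u\mapsto fu$ of $U$ is not
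surjective, and $L\ne0$.

Suppose that $\dim L\ge2$. Then for each $z\in M$ there is a non-zero $u_z\in L$
with $u_z(z)=0$. Its support has at most $d-1\le4$ points. By Lemma~\ref{four},
$d=5$, and we can scale $u_z$ so that it takes the values $\pm1$ on
$M\setminus\{z\}$.

Take distinct $z,z'\in M$. At each of the other three points of $M$, the
functions $u_z$ and $u_{z'}$ agree up to sign. After replacing $u_{z'}$ by its
negative if necessary, they agree at two of these points. Now $u_z-u_{z'}$ belongs
to $U_0$, is non-zero at $z$, and has at most three points in its support. This
contradicts Lemma~\ref{four}.
\end{proof}

\subsection{The kernel classes}

\begin{lemma}\label{pairs}
The map $f$ has exactly $d$ non-singleton kernel classes, each of size $2$. They
can be labelled $\{a_1,b_1\},\ldots,\{a_d,b_d\}$ in such a way that
\begin{equation}\label{parallel}
u(a_1)-u(b_1)=\cdots=u(a_d)-u(b_d)\qquad\text{for all }u\in U.
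\end{equation}
Moreover, each of the sets $A=\{a_1,\ldots,a_d\}$ and $B=\{b_1,\ldots,b_d\}$ is
contained in a cell.
\end{lemma}

\begin{proof}
By Lemma~\ref{nullity}, $fU$ has codimension $1$ in $U$. Whenever $x\ne y$ and
$xf=yf$, the linear functional $u\mapsto u(x)-u(y)$ vanishes on $fU$. By
Lemma~\ref{basic}(d) it does not vanish on $U$, so its null space is exactly
$fU$.

As we saw in the preceding proof, there is a cell $Z$ whose characteristic
function $\chi$ is not in $fU$. Then $\chi(x)\ne\chi(y)$ for \emph{every} pair of
distinct points $x,y$ with $xf=yf$. Hence each non-singleton kernel class has two
points, exactly one of which is in $Z$. There are $d$ such classes, because $f$
has rank $n-d$. Label them so that $a_i\in Z$ and $b_i\notin Z$.

The functionals $u\mapsto u(a_i)-u(b_i)$ have the same null space, and they all
take the value $1$ at $\chi$. So they are equal, which is \eqref{parallel}. By
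construction $A\subseteq Z$. Finally, applying \eqref{parallel} to the
characteristic function of a cell containing $b_1$ but not $a_1$, we find that
this cell contains $B$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a non-zero function $u\in L$, and put $D=A\cup B$. For $g\in G$, equation
\eqref{parallel} applied to $gu$ shows that the number
\[
\lambda_g=u(a_ig)-u(b_ig)
\]
does not depend on $i$. If $\lambda_g\ne0$, then each of the $d$ disjoint pairs
$\{a_ig,b_ig\}$ meets the support of $u$, which has at most $d$ points. So for each
$g\in G$ one of the following holds.

\paragraph{Case 1:} $\lambda_g\ne0$. The support of $u$ consists of exactly one
point from each pair $\{a_ig,b_ig\}$, and the values of $u$ on its support are
$\pm\lambda_g$.

\paragraph{Case 2:} $\lambda_g=0$. The function $u$ is constant on each pair
$\{a_ig,b_ig\}$.

\medskip

The graph with edges $\{a_1g,b_1g\}$, for $g\in G$, is connected. The function $u$
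is not constant, since it is non-zero and vanishes on $\Omega f$. Therefore Case~1
occurs for some $g$. It follows that $u$ has exactly $d$ non-zero values, all of
the same absolute value. They add up to zero, so $d$ is even. By
Lemma~\ref{four} we have $d\ge4$, and hence $d=4$.

Let $x$ and $x'$ be the two points at which $u$ is positive. We claim that, for
every $g\in G$, the set $Dg$ contains both of them or neither. In Case~1 it
contains both. In Case~2, if one of them lies in a pair $\{a_ig,b_ig\}$, then $u$
is positive on that pair, so the pair is $\{x,x'\}$. This proves the claim.

Lying in exactly the same sets $Dg$ is a $G$-invariant equivalence relation on
$\Omega$. By the claim it is not equality, so it is universal. As $D$ is
non-empty, this gives $\Omega=D=A\cup B$.

By Lemmas~\ref{pairs} and~\ref{basic}(b), a section has at most one point in $A$
and at most one in $B$. Since $r>1$, the sections are therefore the edges of a
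non-null $G$-invariant bipartite graph on $\Omega$. No such graph exists, and
Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem \ref{growth}}\label{sgrowth}

In this section $d$ is again an arbitrary positive integer.

\growththm*

We use the graph $\Gr(S)$ of \cite{ck,ac}, in which two points are adjacent if no
element of $S$ maps them to the same point. Every element of $S$ takes edges to
edges. The graph is not null, since the points of a section are pairwise
adjacent, and it is not complete, since $f$ is not a permutation. We write $N(x)$
for the set of neighbours of $x$.

The idea, which goes back to \cite{ac,sv,abcrs}, is that two points identified by
$f$ have almost the same neighbours. We begin by studying this situation for an
arbitrary invariant family of sets.

\subsection{Almost equal neighbourhoods}

Let $m$ be the least non-trivial subdegree of $G$. Let $(R(x))_{x\in\Omega}$ be a
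family of subsets of $\Omega$ with $R(xg)=R(x)g$ for all $x\in\Omega$ and
$g\in G$, and assume that their common size $k$ satisfies $0<k\le n/2$. Put
\[
\rho(x,y)=|R(x)\setminus R(y)|=k-|R(x)\cap R(y)|.
\]
The function $\rho$ is symmetric and $G$-invariant, and satisfies the triangle
inequality. Each point lies in $R(y)$ for exactly $k$ values of $y$, so
\begin{equation}\label{sum}
\sum_{y\in\Omega}\bigl(k-\rho(x,y)\bigr)=k^2,
\end{equation}
and the terms of this sum are non-negative.

Assume that $\rho(x,y)\le\kappa$ for some pair of distinct points, where $\kappa$
is an integer, and let $\Delta$ be the graph whose edges are all such pairs. This
graph is non-null and $G$-invariant, hence connected, and
\begin{equation}\label{lip}
\rho(x,y)\le\kappa\operatorname{dist}_\Delta(x,y)\qquad
\text{for all }x,y\in\Omega.
\end{equation}
In particular $\kappa\ge1$, since otherwise \eqref{sum} would give $k=n$. Fix a
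point $x$, and let $V_t$ be the ball of radius $t$ about $x$ in $\Delta$.

Spiga and Verret~\cite{sv} used \eqref{sum} to find an invariant graph of valency
at most $\kappa^2+\kappa$, and noted that a linear bound holds under an additional
hypothesis. We combine their count with a theorem of Watkins~\cite{watkins}: if a
finite connected vertex-transitive graph has vertex-connectivity less than its
valency, then its automorphism group is imprimitive.

\begin{lemma}\label{linear}
If $k\ge m$, then $m<3\kappa$.
\end{lemma}

\begin{proof}
The valency of $\Delta$ is at least $m$. If $V_{t+1}\ne\Omega$, then removing
$V_{t+1}\setminus V_t$ disconnects $\Delta$, so this set has at least $m$ points by
Watkins' theorem. Hence $|V_t|\ge\min(n,1+tm)$ for all $t$.

List the points as $x_0,x_1,\ldots,x_{n-1}$ in order of non-decreasing distance from
$x$. Then $x_i$ is at distance at most $\lceil i/m\rceil$ from $x$. Keeping only
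the first $2k$ terms of \eqref{sum}, and using \eqref{lip}, we obtain
$k^2\ge 2k^2-\kappa\sum_{i=1}^{2k-1}\lceil i/m\rceil$. Therefore
\[
k^2<\kappa\sum_{i=1}^{2k}\lceil i/m\rceil .
\]
Now $\sum_{i=1}^{j}\lceil i/m\rceil\le 3j^2/(4m)$ for all $j\ge2m$. Indeed,
equality holds for $j=2m$, and for larger $j$ we have
$\lceil j/m\rceil\le(j+m-1)/m\le3(2j-1)/(4m)$, which gives the inductive step.
Taking $j=2k$ yields $k^2<3\kappa k^2/m$.
\end{proof}

Next we bound $k$ itself, by means of the following consequence of the main
theorem of DeVos and Mohar~\cite{dm}. Here $\partial V$ denotes the set of
vertices outside $V$ which have a neighbour in $V$.

\begin{theorem}[\cite{dm}]\label{separation}
Let $\Gamma$ be a finite connected vertex-transitive graph. Let $V$ be a
non-empty set containing at most half of the vertices, such that
$V\cup\partial V$ induces a connected subgraph. Put $h=|\partial V|$, and assume
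that $\Gamma$ has diameter at least $31(h+1)^2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] every vertex of $V$ is at distance at most $h$ from a vertex outside
$V$;
\item[(ii)] the automorphism group of $\Gamma$ preserves a partition of the
vertices into blocks of size at most $h/2$, together with a cycle whose vertices
are these blocks.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{cubic}
We have $k\le10^5\kappa^3$.
\end{lemma}

\begin{proof}
Suppose that $k>10^5\kappa^3$, and put $t=\lfloor k/(10\kappa)\rfloor$. Then
$t\ge k/(20\kappa)>5000\kappa^2$.

By \eqref{sum}, the average of $\rho(x,y)$ over $y\in\Omega$ is
$k-k^2/n\ge k/2$. By \eqref{lip}, the diameter of $\Delta$ is therefore at least
$k/(2\kappa)\ge5t$. So there are two disjoint balls of radius $2t$, and
$|V_{2t}|\le n/2$.

For $y\in V_{2t}$ we have $\rho(x,y)\le k/5$, so \eqref{sum} gives
$|V_{2t}|\le5k/4$. Hence there is an $i$ with $t\le i<2t$ for which
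\[
h=|V_{i+1}\setminus V_i|\le\frac{5k}{4t}\le25\kappa .
\]
Since $5t>25000\kappa^2>31(26\kappa)^2$, Theorem~\ref{separation} applies to
$\Delta$ and $V=V_i$.

Alternative (i) fails, because the distance from $x$ to the complement of $V_i$
is $i+1>h$. In alternative (ii), the blocks are single points by primitivity, so
$G$ is contained in the dihedral group of degree $n$. But $n$ is composite, since
$r$ divides $n$ by Lemma~\ref{basic}(c), and so this dihedral group is
imprimitive. This is a contradiction.
\end{proof}

\subsection{Completion of the proof}

Choose distinct points $a,b$ with $af=bf$. Note that $|Yf|\ge|Y|-d$ for every
subset $Y$ of $\Omega$. Let $v$ be the valency of $\Gr(S)$.

\paragraph{Proof of Theorem \ref{growth}(a)}
The points $a$ and $b$ are not adjacent, so neither lies in $N(a)\cup N(b)$. Also,
$f$ maps $N(a)\cup N(b)\cup\{a,b\}$ into $N(af)\cup\{af\}$. Thus
$|N(a)\cup N(b)|+2-d\le v+1$, that is,
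\begin{equation}\label{near}
|N(a)\setminus N(b)|\le d-1 .
\end{equation}
Put $R(x)=N(x)$ if $v\le n/2$, and $R(x)=\Omega\setminus N(x)$ otherwise. In both
cases $\rho(a,b)\le d-1$. Since $\Gr(S)$ is neither null nor complete, $R(x)$
contains an orbit of $G_x$ other than $\{x\}$, so $k\ge m$. Lemma~\ref{linear}
gives $m<3(d-1)$.\qed

\paragraph{Proof of Theorem \ref{growth}(b)}
We have to show that $n/r\le10^{10}d^6$.

Suppose first that $v>n/2$, and take $R(x)=\Omega\setminus N(x)$. This set
contains every cell through $x$. By \eqref{near} and Lemma~\ref{cubic}, we have
$n/r\le k\le10^5d^3$.

Suppose now that $v\le n/2$. Let $R_t(x)$ be the set of end-points of walks of
length exactly $t$ from $x$ in $\Gr(S)$, and let $k_t=|R_t(x)|$. The graph is
connected and not bipartite, so $k_t=n$ for large $t$. Since $k_1=v$, there is a
$t\ge1$ with $k_t\le n/2<k_{t+1}$. The set $R_t(x)$ contains all the neighbours of
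some point, so $k_t\ge v$, and
\[
n/2<k_{t+1}\le vk_t\le k_t^2 .
\]
Now $f$ maps $R_t(a)\cup R_t(b)$ into $R_t(af)$, whence
$|R_t(a)\setminus R_t(b)|\le d$. Lemma~\ref{cubic} gives $k_t\le10^5d^3$, and so
$n/r\le n/2<10^{10}d^6$.\qed

\paragraph{Proof of Corollary \ref{bounded}}
Cameron, Praeger, Saxl and Seitz~\cite{cpss} proved that the order of a point
stabilizer in a finite primitive group is bounded by a function of any
non-trivial subdegree. So the first assertion follows from
Theorem~\ref{growth}(a).

Let $G$ be affine, with $\Omega=\mathbb{F}_p^{\,\ell}$ for a prime $p$. The
stabilizer of the zero vector acts irreducibly, so each of its orbits on non-zero
vectors spans $\Omega$. Thus $\ell\le m<3d$. Moreover, $n/r$ is a divisor of
$p^\ell$ greater than $1$, so $p\le n/r\le10^{10}d^6$. Hence
$n=p^\ell\le(10^{10}d^6)^{3d}$.\qed

\section{Problems}\label{sproblems}

Theorem~\ref{main} gives the best constant valid for all degrees, but the
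conjecture mentioned in the introduction remains open.

\begin{prob}
Does a primitive group of degree $n$ synchronize every non-permutation of rank
greater than $n/2$?
\end{prob}

Even the following weaker question is not answered here. By
Corollary~\ref{bounded}, it remains only to consider non-affine groups whose point
stabilizers have bounded order.

\begin{prob}
For fixed $d\ge1$, are there only finitely many primitive groups which fail to
synchronize a map of rank $n-d$? For $d=6$, must such a group have degree $9$?
\end{prob}

The next case beyond Theorem~\ref{kernel} is that of three non-singleton kernel
classes. The example of degree $9$ has no singleton class, which suggests one more
question.

\begin{prob}
Does a primitive group synchronize every map which has exactly three
non-singleton kernel classes and at least one singleton class?
\end{prob}

\end{document}
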